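# A short proof, and a correction, of the thin-film limit in large-strain magnetoelasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davoli, Kružík, Piovano and Stefanelli stated a Γ-convergence theorem for magnetoelastic films at large strains. Two terms of their limit energy are too large, so the theorem is false as printed. We prove it with these terms corrected, under the same hypotheses and for the same classes of deformations. The main step is a short identification of the stray field. By Sobolev's inequality, the scalar and vector potentials both tend to zero on the film. Their gradients therefore become normal to it, and the Helmholtz decomposition turns into the pointwise splitting of the magnetization into normal and tangential parts.

## 1. Introduction

### Previous results

Gioia and James [2] proved that the magnetostatic energy of a rigid flat film reduces to the square of the normal component of the magnetization. Carbou [3] and Di Fratta [4] extended this to curved shells under geometric restrictions. Di Fratta, Muratov, Rybakov and Slastikov [5] removed those restrictions. Their method, the simplest we know for curved films, obtains matching bounds by inserting trial scalar and vector potentials into dual variational principles.

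For deformable films there are results for linearized plates [6] and shells [7], and for nonlinear plates and shallow shells at low energy [8, 9, 10]. In all of these the limit surface is known in advance.

The only derivation we know for the large-strain model below is that of Davoli, Kružík, Piovano and Stefanelli [1]. We refer throughout to its arXiv version. Its main result has three parts:

- compactness and a lower bound (Theorem 3.2);
- recovery sequences for "approximately injective" deformations (Theorem 3.4);
- Γ-convergence under an averaged invertibility constraint (Theorem 3.5).

The main difficulty is that Maxwell's equation is posed around an unknown deformed body, whose limit may touch itself. In [1] the deformation is extended to an infinite slab, Maxwell's equation is pulled back, and a two-dimensional elliptic system is derived and analysed.

### What is new

1. **A short treatment of the stray field (Lemma 2).** It needs no extension of the deformation, tubular neighbourhood, trial potential or limit equation. It is unaffected by self-contact of the limit surface, and it gives strong convergence of the field.

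2. **The correct limit energy (Theorem 1).** The statement in [1] cannot be proved literally: its lower bound fails already for an undeformed, uniformly magnetized disc. The magnetostatic and exchange terms must both be changed. We prove all three parts with the corrected energy. Section 6 gives the counterexamples and the exact difference between the two energies.

3. **One admissible recovery sequence for both upper bounds.** We show that approximately injective deformations are in fact injective (Lemma 3).

The compactness step follows the standard route, as in [1], and uses arguments of Healey–Krömer [11] and Ciarlet–Nečas [12], which we reproduce. Minimizing over the transverse derivative is the classical device of Le Dret and Raoult [13]. The use of both potentials appears in [5]. No result of [1]–[13] is assumed.

## 2. Setting and theorem

### The three-dimensional model

Let $\omega\subset\mathbb R^2$ be a bounded Lipschitz domain, $I=(-\frac12,\frac12)$ and $\Omega=\omega\times I$. Write $x=(x',x_3)$, $\nabla'=(\partial_1,\partial_2)$ and $\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_3)$ for $0<h\le1$. Gradients of vector fields are Jacobian matrices, and tensor norms are Euclidean. Functions on $\omega$ are also regarded as functions on $\Omega$.

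Fix $\alpha,\mu_0,c>0$, $p>3$ and $q\ge 2p/(p-2)$. (In [1] the stronger condition $q>3p/(p-3)$ is imposed.) Let $W:\mathbb R^{3\times3}\times\mathbb S^2\to[0,\infty)$ be continuous, with $W(F,\cdot)\ge c|F|^p-1/c$. Let $\Phi$ be finite and continuous on $\{\det F>0\}$, with $\Phi(F)\ge c(\det F)^{-q}$ there, and let $\Phi=+\infty$ elsewhere.

The class $\mathcal A_h$ consists of the pairs $(y,m)$ with the following properties.

- The deformation $y\in W^{2,p}(\Omega;\mathbb R^3)\subset C^1(\overline\Omega;\mathbb R^3)$ has $\det\nabla y>0$ a.e. and satisfies the Ciarlet–Nečas condition
$$\int_\Omega\det\nabla y\le|y(\Omega)|.\tag{CN}$$
- On $\partial\omega\times I$ we have $y=(x',hx_3)$ and $\nabla_hy=\mathrm{Id}$.
- The magnetization $m$ belongs to $W^{1,2}(\Omega^y;\mathbb S^2)$, where $\Omega^y=y(\overline\Omega)\setminus y(\partial\Omega)$.

Let $\dot H^1=\{v\in L^6(\mathbb R^3):\nabla v\in L^2\}$. The potential of $m$ is the unique $u\in\dot H^1$ with $\operatorname{div}(-\mu_0\nabla u+\chi_{\Omega^y}m)=0$ in $\mathbb R^3$. The energy is
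$$E_h(y,m)=\int_\Omega\Big[W(\nabla_hy,m\circ y)+\Phi(\nabla_hy)+|\nabla_h^2y|^p\Big]+\frac\alpha h\int_{\Omega^y}|\nabla m|^2+\frac{\mu_0}{2h}\int_{\mathbb R^3}|\nabla u|^2 .$$

### The limit model

For $(y,b,M)\in W^{2,p}(\omega;\mathbb R^3)\times W^{1,p}(\omega;\mathbb R^3)\times W^{1,2}(\omega;\mathbb S^2)$, put
$$F=(\nabla'y\,|\,b),\qquad J=\det F.$$
The class $\mathcal A$ consists of the triples with $J>0$ on $\overline\omega$, and with $y=(x',0)$ and $F=\mathrm{Id}$ on $\partial\omega$.

Let $n$ be the unit vector along $\partial_1y\times\partial_2y$. The *surface gradient* $\nabla_SM$ is the matrix that sends $\partial_iy$ to $\partial_iM$ for $i=1,2$ and sends $n$ to $0$. The limit energy is
$$E_0(y,b,M)=\int_\omega\Big[W(F,M)+\Phi(F)+\big(|\nabla'^2y|^2+2|\nabla'b|^2\big)^{p/2}+\alpha|\nabla_SM|^2J+\frac{(M\cdot n)^2}{2\mu_0}J\Big].$$

Define $\beta_1,\beta_2$ and $\eta^*$ by
$$b=\beta_1\partial_1y+\beta_2\partial_2y+(b\cdot n)n,\qquad \eta^*=\beta_1\partial_1M+\beta_2\partial_2M .$$
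For any $\eta\in\mathbb R^3$, the matrix $(\nabla'M|\eta)F^{-1}$ agrees with $\nabla_SM$ on $n^\perp$ and sends $n$ to $(\eta-\eta^*)/(b\cdot n)$. Hence
$$|(\nabla'M|\eta)F^{-1}|^2=|\nabla_SM|^2+\frac{|\eta-\eta^*|^2}{(b\cdot n)^2}.\tag{1}$$

Following [1, Definition 3.3], call $y$ *approximately injective* if there are $b,M$ with $(y,b,M)\in\mathcal A$, and $f_h$ with $h^{-2}f_h\to0$ in $W^{2,p}(\omega;\mathbb R^3)$, such that the maps $y+hx_3b+f_h$ satisfy (CN).

**Theorem 1.**

**(a) Compactness and lower bound.** *Let $h\to0$ along a sequence, and let $(y_h,m_h)\in\mathcal A_h$ have bounded energy and potentials $u_h$. There are $(y,b,M)\in\mathcal A$, $d\in L^p(\Omega;\mathbb R^3)$ and $\eta\in L^2(\Omega;\mathbb R^3)$ such that, on $\Omega$ and along a subsequence,*
$$\begin{gathered}
y_h\rightharpoonup y\ \text{ in }W^{2,p},\qquad \nabla_hy_h\rightharpoonup F\ \text{ in }W^{1,p},\qquad h^{-2}\partial_3^2y_h\rightharpoonup d\ \text{ in }L^p,\\
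m_h\circ y_h\rightharpoonup M\ \text{ in }W^{1,2},\qquad \nabla_h(m_h\circ y_h)\rightharpoonup(\nabla'M|\eta)\ \text{ in }L^2,
\end{gathered}\tag{2}$$
$$u_h\circ y_h\to0\ \text{ in }W^{1,2},\qquad \nabla_h(u_h\circ y_h)\to\mu_0^{-1}(M\cdot n)(b\cdot n)\,e_3\ \text{ in }L^2,\tag{3}$$
*and $\liminf E_h(y_h,m_h)\ge E_0(y,b,M)$.*

**(b) Recovery sequence.** *Let $(y,b,M)\in\mathcal A$, with $y$ injective on $\overline\omega$ or approximately injective. For small $h$ there are $(y_h,m_h)\in\mathcal A_h$ with $\int_Iy_h\,dx_3=y$ and $E_h(y_h,m_h)\to E_0(y,b,M)$. They satisfy (2) and (3) strongly, with $d=0$ and $\eta=\eta^*$.*

**(c) Γ-convergence.** *Fix $\kappa>0$. Restrict $\mathcal A_h$ and $\mathcal A$ to the deformations whose average $\bar y=\int_Iy\,dx_3$ satisfies*
$$|\bar y(x')-\bar y(z')|\ge\kappa|x'-z'|\qquad(x',z'\in\omega).\tag{4}$$
*Then the limits in (a) satisfy (4), and $E_h$ Γ-converges to $E_0$ with respect to (2).*

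### Tools

Besides basic Sobolev space theory and Brouwer's fixed point theorem, we use three classical facts.

- **Sobolev's inequality.** For $v\in\dot H^1$, $\|v\|_{L^6}\le C\|\nabla v\|_{L^2}$.
- **The Helmholtz decomposition.** Every $f\in L^2(\mathbb R^3;\mathbb R^3)$ is an $L^2$-orthogonal sum $f=\mu_0\nabla u+\operatorname{curl}A$, with $u,A_1,A_2,A_3\in\dot H^1$ and $\mu_0^2\|\nabla u\|_{L^2}^2+\|\nabla A\|_{L^2}^2=\|f\|_{L^2}^2$. In Fourier variables, $\mu_0\hat u=-ik\cdot\hat f/|k|^2$ and $\hat A=ik\times\hat f/|k|^2$.
- **The area formula** [14]. If $w$ is a continuous $W^{1,p}$ map from an open subset of $\mathbb R^3$ to $\mathbb R^3$, with $p>3$, and $D$ is a measurable subset of its domain, then $\int_D|\det\nabla w|=\int_{\mathbb R^3}\#(D\cap w^{-1}(\xi))\,d\xi\ge|w(D)|$.

## 3. The stray field

We write $F_h=\nabla_hy_h$, $J_h=\det F_h$ and $M_h=m_h\circ y_h$. If $y_h$ is injective and $C^1$ on $\Omega$ with $J_h>0$, then change of variables and the chain rule give
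$$\frac1h\int_{y_h(\Omega)}g=\int_\Omega(g\circ y_h)J_h,\qquad \nabla_h(v\circ y_h)=\big((\nabla v)\circ y_h\big)F_h .\tag{5}$$

**Lemma 2.** *Let $y_h:\Omega\to\mathbb R^3$ be injective $C^1$ maps. Suppose that $F_h\to F=(\nabla'y|b)$ uniformly, where $F$ is continuous and $J=\det F>0$ on $\overline\omega$. Let $m_h\in L^2(y_h(\Omega);\mathbb R^3)$ have potentials $u_h$, and suppose that $M_h\to M$ in $L^2(\Omega)$. Then*
$$u_h\circ y_h\to0\ \text{ in }L^6(\Omega),\qquad \mu_0(\nabla u_h)\circ y_h\to(M\cdot n)n\ \text{ in }L^2(\Omega),$$
$$\frac{\mu_0}{2h}\int_{\mathbb R^3}|\nabla u_h|^2\to\frac1{2\mu_0}\int_\Omega(M\cdot n)^2J .$$

*Proof.* For small $h$, both $J_h$ and $1/J_h$ are positive and uniformly bounded. Take the Helmholtz decomposition
$$\chi_{y_h(\Omega)}m_h=\mu_0\nabla u_h+\operatorname{curl}A_h,\tag{6}$$
and let $v_h$ be $u_h$ or a component of $A_h$. By (5), the left side of (6) has $L^2$ norm $O(h^{1/2})$. Sobolev's inequality then gives
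$$\|\nabla v_h\|_{L^2(\mathbb R^3)}+\|v_h\|_{L^6(\mathbb R^3)}\le Ch^{1/2}.$$
By (5), composition with $y_h$ multiplies an $L^r$ norm by at most $Ch^{-1/r}$. Therefore
$$\|(\nabla v_h)\circ y_h\|_{L^2(\Omega)}\le C,\qquad \|v_h\circ y_h\|_{L^6(\Omega)}\le Ch^{1/3}.$$

Pass to a subsequence along which $(\nabla v_h)\circ y_h\rightharpoonup G$ in $L^2$. For $i=1,2$,
$$\partial_i(v_h\circ y_h)=\big((\nabla v_h)\circ y_h\big)\cdot\partial_iy_h\rightharpoonup G\cdot\partial_iy .$$
The left side tends to $0$ in distributions, so $G$ is parallel to $n$.

Applying this to all four choices of $v_h$, we find a scalar field $\lambda$ and a vector field $\ell$ with
$$(\nabla u_h)\circ y_h\rightharpoonup\lambda n,\qquad(\nabla A_h)\circ y_h\rightharpoonup\ell\otimes n.$$
Composing (6) with $y_h$ and passing to the limit gives
$$M=\mu_0\lambda n+n\times\ell .$$
Hence $\mu_0\lambda=M\cdot n$. This limit does not depend on the subsequence, so the whole sequence $(\nabla u_h)\circ y_h$ converges weakly.

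By orthogonality in (6),
$$\frac1h\int_{\mathbb R^3}|\nabla u_h|^2=\frac1{\mu_0}\int_\Omega M_h\cdot\big((\nabla u_h)\circ y_h\big)J_h\ \longrightarrow\ \int_\Omega\lambda^2J .$$
This is the energy limit. The left side is at least $\int_\Omega|(\nabla u_h)\circ y_h|^2J_h$. So the weak convergence $J_h^{1/2}(\nabla u_h)\circ y_h\rightharpoonup J^{1/2}\lambda n$ comes with convergence of norms, and is strong. ∎

## 4. Proof of Theorem 1(a)

**Deformations.** The energy bounds $F_h$ and $\nabla_hF_h=\nabla_h^2y_h$ in $L^p$. With the boundary condition, this gives the first line of (2) along a subsequence. The limits $y$ and $F$ do not depend on $x_3$, because $\partial_3y_h$ and $\partial_3F_h$ are $O(h)$ in $L^p$. Since $p>3$, we have $y_h\to y$ and $F_h\to F=(\nabla'y|b)$ uniformly, so the boundary conditions pass to the limit.

**Positivity of $J$.** We have $J\ge0$, and Fatou's lemma gives $J^{-q}\in L^1(\omega)$. Also, $J$ is Hölder continuous on $\overline\omega$ with exponent $\gamma=1-2/p$, and $\gamma q\ge2$. If $J(a)=0$ for some $a\in\overline\omega$, then $J^{-q}\ge C^{-1}|x'-a|^{-\gamma q}$. This is not integrable, because $\omega$ contains a sector with vertex $a$. Thus $J>0$ on $\overline\omega$. For small $h$, the values of $F_h$ therefore lie in a fixed compact subset of $\{\det>0\}$.

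**Injectivity of $y_h$.** The map $y_h$ is now a local diffeomorphism on $\Omega$, so the set of points with at least two preimages in $\Omega$ is open. By (CN) and the area formula this set is null, hence empty. So $y_h$ is a diffeomorphism onto the open set $y_h(\Omega)$. Continuity of its inverse shows that $y_h(\partial\Omega)$ does not meet $y_h(\Omega)$. Thus $\Omega^{y_h}=y_h(\Omega)$.

**Magnetizations.** By (5),
$$\frac1h\int_{\Omega^{y_h}}|\nabla m_h|^2=\int_\Omega\big|(\nabla_hM_h)F_h^{-1}J_h^{1/2}\big|^2 .\tag{7}$$
So $\nabla_hM_h$ is bounded in $L^2$. As $|M_h|=1$, we obtain the second line of (2) along a further subsequence, with $M$ independent of $x_3$. By Rellich's theorem $M_h\to M$ in $L^2$, so $|M|=1$ and $(y,b,M)\in\mathcal A$. Lemma 2 and the chain rule in (5) give (3), because $F^Tn=(b\cdot n)e_3$.

**Energy.** The terms with $W$ and $\Phi$ converge by bounded convergence, and the magnetostatic term converges by Lemma 2. The other two terms are $\|\nabla_h^2y_h\|_{L^p}^p$ and $\alpha$ times (7). By (2), these are powers of norms of weakly convergent sequences. Hence
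$$\begin{aligned}\liminf E_h(y_h,m_h)\ge\int_\Omega\Big[&W(F,M)+\Phi(F)+\big(|\nabla'^2y|^2+2|\nabla'b|^2+|d|^2\big)^{p/2}\\&+\alpha|(\nabla'M|\eta)F^{-1}|^2J+\frac{(M\cdot n)^2}{2\mu_0}J\Big].\end{aligned}\tag{8}$$
By (1), the right side is at least $E_0(y,b,M)$, with equality if $d=0$ and $\eta=\eta^*$. ∎

If admissible states satisfy (2) strongly, with limit in $\mathcal A$, the same argument gives (3) and shows that $E_h(y_h,m_h)$ converges to the right side of (8).

## 5. Proof of Theorem 1(b) and (c)

Suppose first that $y$ is injective on $\overline\omega$. By the last remark, it suffices to construct admissible states with average $y$ for which (2) holds strongly, with $d=0$ and $\eta=\eta^*$.

Since $b-e_3\in W_0^{1,p}$, we can choose $b_h\in e_3+C_c^\infty(\omega;\mathbb R^3)$ and $\eta_h\in C_c^\infty(\omega;\mathbb R^3)$ with
$$b_h\to b\ \text{ in }W^{1,p},\qquad\eta_h\to\eta^*\ \text{ in }L^2,\qquad h\big(\|b_h\|_{C^2}+\|\eta_h\|_{C^1}\big)\to0 .$$
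The last condition is met by running through the approximating sequences slowly enough. With $\Pi(\xi)=\xi/|\xi|$, put
$$y_h=y+hx_3b_h,\qquad M_h=\Pi(M+hx_3\eta_h).$$

**Convergence.** We have $\nabla_hy_h=(\nabla'y+hx_3\nabla'b_h\,|\,b_h)$. So $y_h$ satisfies the boundary conditions, has average $y$, and satisfies the first line of (2) strongly with $d=0$. Next,
$$\nabla_hM_h=\nabla\Pi(M+hx_3\eta_h)\,\big(\nabla'M+hx_3\nabla'\eta_h\,\big|\,\eta_h\big)\to(\mathrm{Id}-M\otimes M)(\nabla'M|\eta^*)\quad\text{in }L^2.$$
The limit equals $(\nabla'M|\eta^*)$, since $M\cdot\partial_iM=0$. Also $M_h\to M$ in $L^\infty$. So the second line of (2) holds strongly with $\eta=\eta^*$.

**Admissibility.** For small $h$ we have $J_h>0$ on $\overline\Omega$. Suppose that, along a sequence $h\to0$, there are points $x\ne z$ of $\Omega$, depending on $h$, with $y_h(x)=y_h(z)$. Then $y(x')-y(z')\to0$. By injectivity of $y$, the points $x'$ and $z'$ tend to a common point $a\in\overline\omega$ along a subsequence.

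Put $\zeta=(x'-z',h(x_3-z_3))\neq0$. The map $y$ has a $C^1$ extension to $\mathbb R^2$, $b_h\to b$ uniformly, and $h\operatorname{Lip}(b_h)\to0$. Therefore
$$0=\big[y(x')-y(z')\big]+h(x_3-z_3)b_h(x')+hz_3\big[b_h(x')-b_h(z')\big]=F(a)\zeta+o(|\zeta|).$$
This contradicts the invertibility of $F(a)$.

So for small $h$ the map $y_h$ is injective and satisfies (CN). With $m_h=M_h\circ y_h^{-1}$ we get $(y_h,m_h)\in\mathcal A_h$. This proves (b) for injective $y$.

**Proof of (c).** Condition (4) is preserved under uniform convergence, so (a) gives compactness and the lower bound in the restricted classes. Conversely, a limit deformation $y$ satisfying (4) is injective on $\overline\omega$. Its recovery sequence has average $y$, and so satisfies (4). ∎

The following lemma completes the proof of (b).

**Lemma 3.** *An approximately injective deformation is injective on $\overline\omega$.*

*Proof.* Undoing the scaling, the maps $w_h(x',t)=y(x')+tb(x')+f_h(x')$ satisfy (CN) on $\Omega_h=\omega\times hI$, and $\|f_h\|_{C^1}=o(h^2)$. Put $j_h=\det\nabla w_h$ and $s=h|\nabla'b|$. Expanding the determinant and using Young's inequality, we find $c_0>0$ such that, for small $h$,
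$$j_h\ge2c_0-C(s+s^2)\ge c_0-C's^p,\qquad\int_{\Omega_h}s^p=O(h^{p+1}).\tag{9}$$

Suppose that $y(a)=y(a')$ with $a\ne a'$. Since $y$ is injective on $\partial\omega$, we may assume $a\in\omega$. On the closed ball $B=\{|\zeta|\le\frac14\}$, the maps
$$T_h(\zeta)=h^{-1}\big[w_h((a,0)+h\zeta)-y(a)\big]$$
converge uniformly to $\zeta\mapsto F(a)\zeta$. So there is $r>0$ such that, for $|\xi|<r$ and small $h$, the map $\zeta\mapsto\zeta+F(a)^{-1}(\xi-T_h(\zeta))$ sends $B$ into itself. By Brouwer's theorem, $w_h((a,0)+hB)$ contains the ball $B_{rh}(y(a))$.

For a small fixed $\delta>0$, the set $D_h=\Omega_h\cap B_{\delta h}((a',0))$ is mapped by $w_h$ into that ball. For small $h$ it is disjoint from $(a,0)+hB$. Thus $w_h(\Omega_h)=w_h(\Omega_h\setminus D_h)$. By (CN) and the area formula,
$$\int_{\Omega_h}j_h\le\int_{\Omega_h\setminus D_h}|j_h|,\qquad\text{so}\qquad\int_{D_h}j_h\le2\int_{\Omega_h}\max(-j_h,0).$$
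By (9), this gives $|D_h|=O(h^{p+1})$. But $|D_h|\ge C^{-1}h^3$ because $\omega$ is Lipschitz, a contradiction. ∎

Theorem 1 is proved. Like [1], we do not determine the Γ-limit at general self-touching deformations, although the lower bound (a) holds there.

## 6. Why the printed statement must be corrected

Nothing in this section is used in the proof above.

There are two minor differences from [1]. First, its limit class requires $y$ to have mean zero. The clamped boundary conditions do not imply this, so we have dropped it. Second, its limiting magnetostatic term carries an extra factor $\mu_0$. To set this aside, we take $\mu_0=1$ from now on.

With transposes placed as the chain rule requires, the functional $\mathcal F$ of [1] is obtained from $E_0$ by replacing the last two terms with
$$\alpha\int_\omega|(\nabla'M|0)F^{-1}|^2J+\frac12\int_\omega(M\cdot H)J,\qquad H=F^{-T}(\partial_1U,\partial_2U,V)^T.$$
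Here $F$ and $M$ are extended outside $\omega$ by $\mathrm{Id}$ and $0$, and $(U,V)$ solves
$$\sigma_3=0,\qquad\partial_1\sigma_1+\partial_2\sigma_2=0\quad\text{in }\mathbb R^2,\qquad\text{where }\sigma=JF^{-1}(H-M).\tag{10}$$
We require $\nabla'U,V\in L^2(\mathbb R^2)$. The further requirement $U\in L^2(\mathbb R^2)$ in [1, Lemma 3.1] cannot be met in Example A below.

The first equation in (10) says that $H\cdot n=M\cdot n$, where $n=e_3$ outside $\omega$. Testing (10) with $(U,V)$ gives $\int(M\cdot H)J=\int|H|^2J$. Together with (1), this yields
$$\mathcal F=E_0+\alpha\int_\omega\frac{|\eta^*|^2}{(b\cdot n)^2}J+\frac12\int_{\mathbb R^2}|n\times H|^2J .\tag{11}$$

Thus Theorem 1(b) implies the upper bounds $\limsup E_h\le\mathcal F$ of [1]. They remain valid with $m_h\circ y_h=M$, as stated there: take $\eta_h=0$ in Section 5. On the other hand, for injective $y$, the lower bound $\liminf E_h\ge\mathcal F$ holds for all sequences exactly when both extra terms in (11) vanish. Each of them can be positive.

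**Example A (the magnetostatic term).** This example is independent of Theorem 1. Let $\omega$ be the unit disc, $y_h=(x',hx_3)$ and $m_h=e_1$. These states are admissible, have mean zero, and satisfy (4) with $\kappa=1$.

System (10) reads $V=0$ and $\Delta U=\partial_1\chi_\omega$. Up to a constant, its solution is
$$U=\frac{x_1}2\ \text{ in }\omega,\qquad U=\frac{x_1}{2|x'|^2}\ \text{ outside }\omega .$$
So the magnetostatic term of $\mathcal F$ equals $\pi/4$. However, Plancherel's theorem and the substitution $t=hk_3$ give
$$\frac1h\int_{\mathbb R^3}|\nabla u_h|^2=\int_{\mathbb R^2\times\mathbb R}\frac{h^2k_1^2}{h^2|k'|^2+t^2}\,|\hat\chi_\omega(k')|^2\,|\hat\chi_I(t)|^2\,dk'\,dt,$$
which tends to $0$ by dominated convergence. All other terms of $E_h$ and $\mathcal F$ agree. Hence
$$\lim E_h(y_h,m_h)=\mathcal F-\frac\pi4,$$
contradicting Theorems 3.2 and 3.5 of [1]. The convergence of the potentials to $U$, asserted there and in Theorem 3.4, also fails: their limit is $0$.

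The error arises in the derivation of (10), which uses test functions $\phi(hx_3)\psi(x')$. These do not vanish on the faces of the slab, so the flux through the faces is lost.

**Example B (the exchange term).** Let $y=(x',0)$, $b=e_3+\varphi e_1$ with $0\ne\varphi\in C_c^\infty(\omega)$, and $M=(\cos x_1,\sin x_1,0)$. Then $J=b\cdot n=1$ and $|\eta^*|=|\varphi|$. So the first extra term in (11) is $\alpha\int_\omega\varphi^2>0$.

Here the error is the assumption that $\eta=0$ minimizes the left side of (1). To first order, the optimal magnetization is constant along the normal $n$, which need not be parallel to $b$.

## References

1. E. Davoli, M. Kružík, P. Piovano, U. Stefanelli, *Magnetoelastic thin films at large strains*, arXiv:2003.05178; Continuum Mech. Thermodyn. 33 (2021), 327–341.
2. G. Gioia, R. D. James, *Micromagnetics of very thin films*, Proc. R. Soc. Lond. A 453 (1997), 213–223.
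3. G. Carbou, *Thin layers in micromagnetism*, Math. Models Methods Appl. Sci. 11 (2001), 1529–1546.
4. G. Di Fratta, *Micromagnetics of curved thin films*, Z. Angew. Math. Phys. 71 (2020), 111.
5. G. Di Fratta, C. B. Muratov, F. N. Rybakov, V. V. Slastikov, *Variational principles of micromagnetics revisited*, SIAM J. Math. Anal. 52 (2020); arXiv:1905.04568.
6. M. Kružík, U. Stefanelli, C. Zanini, *Quasistatic evolution of magnetoelastic thin films via dimension reduction*, arXiv:1405.6887.
7. T. H. Giang, *Derivation of a linearly elastic elliptic membrane shell theory in the framework of magnetoelasticity*, arXiv:2608.30445.
8. M. Bresciani, *Linearized von Kármán theory for incompressible magnetoelastic plates*, arXiv:2007.14122.
9. M. Bresciani, M. Kružík, *A reduced model for plates arising as low-energy Γ-limit in nonlinear magnetoelasticity*, arXiv:2109.04864.
10. E. Tasso, T. Unterberger, *Effective theories for incompressible magnetoelastic shallow shells*, arXiv:2508.13916.
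11. T. J. Healey, S. Krömer, *Injective weak solutions in second-gradient nonlinear elasticity*, ESAIM Control Optim. Calc. Var. 15 (2009), 863–871.
12. P. G. Ciarlet, J. Nečas, *Injectivity and self-contact in nonlinear elasticity*, Arch. Rational Mech. Anal. 97 (1987), 171–188.
13. H. Le Dret, A. Raoult, *The nonlinear membrane model as variational limit of nonlinear three-dimensional elasticity*, J. Math. Pures Appl. 74 (1995), 549–578.
14. M. Marcus, V. J. Mizel, *Transformations by functions in Sobolev spaces and lower semicontinuity for parametric variational problems*, Bull. Amer. Math. Soc. 79 (1973), 790–795.
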